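# Analytic ground states of matter coupled to massless radiation from one quadratic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Griesemer–Hasler theorem: a non-degenerate ground state of an atom weakly and linearly coupled to a massless boson field depends analytically on the parameters of the model, and so does its energy. The proof uses no renormalization group, induction over scales, infrared cutoff or cluster expansion. We embed Fock space in a weighted $L^1$ space, solve one quadratic equation there by contraction, and read off the theorem from a factorization of $H-E$. The proof needs only the infrared condition $G/\omega\in L^2$, whose exponent is optimal. For the energy alone, $G/\sqrt\omega\in L^2$ suffices.

## 1. Results

### 1.1 Setting

Let $(M,dk)$ be a $\sigma$-finite measure space and let $\omega:M\to(0,\infty)$ be measurable. For photons, $M=(\mathbb R^3\setminus\{0\})\times\{1,2\}$ and $\omega(k)=|k|$. Let $\mathcal F$ be the symmetric Fock space over $L^2(M)$, with vacuum $\Omega$, and let $H_f$ be the second quantization of $\omega$.

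Let $\mathcal H_{\rm at}$ be a separable Hilbert space and put $\mathcal H=\mathcal H_{\rm at}\otimes\mathcal F$. Norms of vectors, functionals and operators on $\mathcal H_{\rm at}$ are written $|\cdot|$. Inner products are linear in the second argument.

Let $V\subset\mathbb C^\nu$ be open and invariant under complex conjugation, and let $s_0\in V\cap\mathbb R^\nu$. For $g\in\mathbb C$ and $s\in V$, let $H(g,s)$ be the closure of
$$
H_{\rm at}(s)\otimes1+1\otimes H_f+gW(s),\qquad W(s)=a(G_{\bar s})+a^*(G_s),
$$
defined on the algebraic tensor product $D(H_{\rm at}(s))\otimes D(H_f)$. We make three assumptions, in which $p\in\{1,2\}$.

**(I$_p$)** The map $s\mapsto G_s$ is analytic from $V$ to the space $L^2(M;\mathcal L(\mathcal H_{\rm at}))$ of weakly measurable, square integrable functions, and
$$
\sup_{s\in V}\int(1+\omega(k)^{-p})\,|G_s(k)|^2\,dk<\infty .
$$

**(II)** $H_{\rm at}(s)$ is an analytic family in the sense of Kato, $H_{\rm at}(s)^*=H_{\rm at}(\bar s)$, and $\inf\sigma(H_{\rm at}(s_0))$ is an isolated simple eigenvalue.

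By regular perturbation theory [RS, Thm. XII.8], this eigenvalue continues near $s_0$ to an analytic eigenvalue $E_{\rm at}(s)$ with an analytic rank-one Riesz projection $P_s$. Put $Q_s=1-P_s$ and $A_s=H_{\rm at}(s)-E_{\rm at}(s)$.

**(III)** For $s$ near $s_0$ and $q\ge0$, the operator $A_s+q$ is boundedly invertible on $\operatorname{Ran}Q_s$, and $R_s(q)=(A_s+q)^{-1}Q_s$ satisfies $\sup_{s,q}(1+q)|R_s(q)|<\infty$.

**Theorem 1.** *Assume* (I$_2$), (II) *and* (III). *There are $g_0>0$, a polydisc $\Delta$ centred at $s_0$, and analytic functions*
$$
E:\{|g|<g_0\}\times\Delta\to\mathbb C,\qquad \psi:\{|g|<g_0\}\times\Delta\to\mathcal H\setminus\{0\}
$$
*such that $\ker\big(H(g,s)-E(g,s)\big)=\mathbb C\,\psi(g,s)$. For real $g$ and $s$, $E(g,s)=\inf\sigma(H(g,s))$.*

**Theorem 2.** *Assume* (I$_1$), (II) *and* (III). *Then $\inf\sigma(H(g,s))$ is a real-analytic function of real $(g,s)$ near $(0,s_0)$.*

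### 1.2 Previous results

Griesemer and Hasler [GH, Theorem 1] proved, for photons and small $g\ge0$, that there are an eigenvalue and an eigenvector analytic in $s$, and that the eigenvalue is $\inf\sigma(H(g,s))$ for real $s$. They assume (II), and (III) with $E_{\rm at}(s)$ replaced by any nearby spectral parameter. They also assume that $G_s$ is bounded and analytic in $L^2$, with
$$
\sup_s\int\omega^{-2-2\mu}|G_s|^2\,dk<\infty\quad\text{for some }\mu>0 .
$$
Since $\omega^{-2}\le1+\omega^{-2-2\mu}$, Theorem 1 contains their theorem.

Their proof uses the spectral renormalization group [BFS, BCFS]. So do the later extensions to the infrared-critical spin-boson model [HH] and to degenerate eigenvalues [HL].

Other methods have been developed for particular models. Ballesteros, Deckert and Hänle [BDH] use Pizzo's multiscale induction for a two-level atom with $\mu>0$. Abdesselam [A] and Abdesselam and Hasler [AH] use cluster expansions to prove analyticity of the energy in spin-boson and Nelson models. Quadratic Hamiltonians are treated by explicit diagonalization in [IIMS].

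At the endpoint $\mu=0$, for a general atom, Bräunlich, Hasler and Lange [BHL] proved that the ground state energy has an asymptotic expansion in $g$ to all orders, assuming that a simple ground state exists.

### 1.3 What is new

The main contribution is the proof. It replaces the infinite sequence of effective Hamiltonians by one quadratic equation, (9) below. Beyond elementary functional analysis and regular perturbation theory for the atom, it uses only the usual relative bound on field operators and Stone's formula.

The statement is also stronger than that of [GH]. Theorem 1 includes $\mu=0$, so the energy expansion of [BHL] converges. The exponent $2$ cannot be lowered: for $\mathcal H_{\rm at}=\mathbb C$ and real $g\ne0$ there is no ground state unless $G/\omega\in L^2$ [D]. To my knowledge, the endpoint case and Theorem 2 are new in this generality. We do not treat resonances, or the eigenvector of the infrared-critical model in [HH].

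The reason the method works is as follows. In the Hilbert norm, $a(G)$ is bounded by $H_f^{1/2}$, which is much larger than $H_f$ at low energy. In a suitable $L^1$ norm it is bounded by $H_f$ itself, with no additive constant. This cancels the small denominators. We then return to Hilbert space by duality: a left eigenvector on the $L^1$ space is automatically a Fock vector.

Several ingredients are borrowed. The exponential ansatz is that of Coester and Kümmel [CK] and of Kirkwood and Thomas [KT]. For gapped lattice systems, Datta and Kennedy [DK] solved the resulting equation by contraction in an $\ell^1$ norm. Yarotsky [Y, §2] located the spectrum of such systems by an $\ell^1$ relative bound on the dressed perturbation. The convolution algebra of Section 3 is classical [R, §4.4]. What we add is that these ideas apply to a massless field, with no gap, and the duality step.

## 2. Preliminaries

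We often suppress $s$. We use the following consequence of Cauchy's estimates.

$(*)$ If $F_s(t)$ is analytic in $s$ for each $t$ and is bounded uniformly in $(s,t)$, then $s\mapsto F_s$ is analytic in the supremum norm.

Fix $\delta>0$ so small that everything asserted for $s$ near $s_0$ holds on a neighbourhood of the closed polydisc of radius $2\delta$ about $s_0$. Let $\Delta$ be the open polydisc of radius $\delta$.

**The atom.** Choose a unit vector $e\in\operatorname{Ran}P_{s_0}$. For $s$ near $s_0$ put $\varphi_s=P_se$ and $\ell_s=\langle e,P_s\,\cdot\,\rangle/\langle e,P_se\rangle$. These are analytic, and
$$
P=\varphi\,\ell,\qquad \ell\varphi=1,\qquad A\varphi=0,\qquad \ell A=0\ \text{ on }D(A).
$$
By (III),
$$
(A+q)^{-1}=q^{-1}P+R(q)\qquad(q>0).\tag{1}
$$
The resolvent of an analytic family is analytic wherever it exists [RS, Thm. XII.7]. Hence $R_s(q)$ is analytic in $s$ for $q>0$. So is $R_s(0)$, because $R_s(0)-R_s(q)=qR_s(q)R_s(0)\to0$ uniformly as $q\downarrow0$.

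**A majorant for the coupling.** Write $G_s=\sum_\alpha G^{(\alpha)}(s-s_0)^\alpha$. Apply Cauchy's estimates to $1_{\{\omega\ge\epsilon\}}(1+\omega^{-p})^{1/2}G_s$ and let $\epsilon\downarrow0$. This shows that the norm of $G^{(\alpha)}$ in $L^2((1+\omega^{-p})dk)$ is at most $\mathrm{const}\cdot(2\delta)^{-|\alpha|}$. Take a strictly positive scalar function $\gamma_0$ in that space and set
$$
\gamma(k)=\gamma_0(k)+\sum_\alpha\delta^{|\alpha|}|G^{(\alpha)}(k)| .
$$
After a null set is removed from $M$, the Taylor series defines $G_s(k)$ as an analytic function of $s\in\Delta$ for every $k$, and
$$
|G_s(k)|\le\gamma(k),\qquad 0<\gamma(k)<\infty,\qquad\int(1+\omega^{-p})\gamma^2\,dk<\infty.\tag{2}
$$

**Fock space.** A *configuration* is a finite tuple $K=(k_1,\dots,k_n)$ of points of $M$, possibly empty. All functions of $K$ are symmetric. Put
$$
\int dK=\sum_{n\ge0}\frac1{n!}\int dk_1\cdots dk_n,\qquad \omega(K)=\sum_{k\in K}\omega(k).
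$$
Multiplying the $n$-boson component by $\sqrt{n!}$ identifies $\mathcal H$ with $L^2(dK;\mathcal H_{\rm at})$. Then $\Omega$ is the indicator function of $\emptyset$, and $H_f$ is multiplication by $\omega(K)$. With $(a_kx)(K)=x(K\cup k)$,
$$
(Wx)(K)=\sum_{k\in K}G_s(k)\,x(K\setminus k)+\int G_{\bar s}(k)^*(a_kx)(K)\,dk .\tag{3}
$$
Put $H_0=A+H_f$, where $A$ acts pointwise in $K$. For a space $Z$ of $\mathcal H_{\rm at}$-valued functions of $K$, let
$$
\mathcal D(Z)=\{x\in Z:\ x(K)\in D(A)\text{ a.e.},\ Ax\in Z,\ H_fx\in Z\}.
$$

**Lemma 3.** *For $s\in\Delta$, we have $H(g,s)=E_{\rm at}+H_0+gW$ with domain $\mathcal D(\mathcal H)$, and $H(g,s)^*=H(\bar g,\bar s)$.*

*Proof.* By (1), $|(A+q)^{-1}|\le c/q$. So for $r\ge1$ the map $H_0+r:\mathcal D(\mathcal H)\to\mathcal H$ is bijective, and $\|(H_f+r)(H_0+r)^{-1}\|\le c$. The usual bound
$$
\|Wx\|_{\mathcal H}\le2\Big(\int(1+\omega^{-1})\gamma^2dk\Big)^{1/2}\|(H_f+1)^{1/2}x\|_{\mathcal H}
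$$
gives $\|W(H_0+r)^{-1}\|=O(r^{-1/2})$. Thus for large $r$, the operator $H_0+gW+r$ on $\mathcal D(\mathcal H)$ has a bounded inverse, and so it is closed.

The same holds at $(\bar g,\bar s)$. The two operators are formal adjoints, so their everywhere defined inverses are adjoints. Hence the operators themselves are adjoints.

Finally, the algebraic tensor product is a core. Given $x\in\mathcal D(\mathcal H)$, cut it off to $\{\omega(K)\le n\}$. On that set, approximate $(x,Ax)$ in $L^2$ by simple functions with values in the graph of $A$. ∎

## 3. An $L^1$ Fock space

Call a measurable function $w:M\to(0,\infty)$ a *weight* if
$$
\gamma\le\omega w\qquad\text{and}\qquad\int\gamma w\,dk<\infty .
$$
Put $w^K=\prod_{k\in K}w(k)$ and
$$
\|x\|_w=\int|x(K)|\,w^K\,dK .
$$
Let $X_w$ and $\mathcal A_w$ be the Banach spaces of $\mathcal H_{\rm at}$-valued and of scalar functions, respectively, for which this norm is finite. In this section and the next, the weight is fixed and we write $\|\cdot\|=\|\cdot\|_w$.

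For scalar $f$ define
$$
(f*x)(K)=\sum_{I\subset K}f(I)\,x(K\setminus I),
$$
where $I$ runs over the $2^n$ subtuples of $K$. On scalar functions this product is commutative and associative, with unit $\Omega$. Directly from the definition, $H_f$ and $a_k$ obey the Leibniz rule for it. Define also
$$
\Gamma(f,x)=\int G_{\bar s}(k)^*\big((a_kf)*x\big)\,dk .
$$

**Lemma 4.** *Whenever the right-hand sides are finite,*
$$
\|f*x\|\le\|f\|\,\|x\|,\qquad
\|Wx\|\le\Big(\int\gamma w\,dk\Big)\|x\|+\|H_fx\|,\qquad
\|\Gamma(f,x)\|\le\|H_ff\|\,\|x\|.\tag{4}
$$
*The last bound does not require $\|f\|<\infty$.*

*Proof.* Since $\frac1{n!}\binom nm=\frac1{m!\,(n-m)!}$, every $F\ge0$ satisfies
$$
\int\sum_{I\subset K}F(I,K\setminus I)\,dK=\iint F(I,K')\,dI\,dK' .\tag{5}
$$
This gives the first bound. Using $\gamma\le\omega w$, and then (5) with $I$ a single point, we get the key estimate
$$
\begin{aligned}
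\int\gamma(k)\,\|a_kx\|\,dk&\le\iint\omega(k)\,w^{K\cup k}\,|x(K\cup k)|\,dK\,dk\\
&=\int\omega(K)\,w^K|x(K)|\,dK=\|H_fx\| .
\end{aligned}\tag{6}
$$
The first term of (3) is bounded pointwise by $\gamma*|x|$, with $\gamma$ viewed as a one-boson function. The second term is bounded by (6). Finally, $\|\Gamma(f,x)\|\le\int\gamma(k)\|a_kf\|\,\|x\|\,dk$, and (6) applies to $f$. ∎

Thus $H=E_{\rm at}+H_0+gW$ is also defined as a map $\mathcal D(X_w)\to X_w$.

Suppose $f,H_ff\in\mathcal A_w$ and $x\in\mathcal D(X_w)$. Convolution with $f$ commutes with $A$ and with the first term of (3). The Leibniz rules therefore give $f*x\in\mathcal D(X_w)$ and
$$
H(f*x)=f*Hx+(H_ff)*x+g\,\Gamma(f,x).\tag{7}
$$
By (6), all the integrals involved converge absolutely for almost every $K$.

## 4. The quadratic equation and the factorization

Choose $C\ge1$ that bounds $\int\gamma w\,dk$, $|\varphi_s|$, $|\ell_s|$ and $(1+q)|R_s(q)|$ for all $s\in\Delta$ and $q\ge0$. We write $\varphi$ also for $\varphi\otimes\Omega$, and let $\ell$ and $Q$ act pointwise. Every $y\in X_w$ then splits as $y=(\ell y)*\varphi+Qy$. Define
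$$
(Ry)(K)=R(\omega(K))\,y(K),\qquad
(Ty)(K)=\begin{cases}\ell y(K)/\omega(K),&K\ne\emptyset,\\0,&K=\emptyset.\end{cases}
$$
Then $Ry\in\mathcal D(X_w)$, $H_0Ry=Qy$ and $\ell Ry=0$. Moreover,
$$
\|\ell y\|,\ \ \|H_fTy\|,\ \ \|(1+H_f)Ry\|\ \le\ C\|y\|,\qquad \|Wx\|\le C\|(1+H_f)x\|.\tag{8}
$$

We look for an eigenvector of the form $e^{Ty}*(\varphi+Ry)$, with the exponential taken for the product $*$. As the proof of Proposition 6 shows, this leads to the equation
$$
y=\Phi(y),\qquad
\Phi(y):=-gW(\varphi+Ry)-g\,\Gamma(Ty,\varphi+Ry)-(\ell y)*Ry .\tag{9}
$$
The possibly unbounded map $T$ occurs only inside $\Gamma$, where (4) compensates for it.

**Lemma 5.** *Let $\rho=1/(8C^2)$ and $g_0=1/(16C^4)$. For $|g|<g_0$ and $s\in\Delta$, the map $\Phi$ sends the ball $\|y\|\le\rho$ into itself, and $\|\Phi'(y)\|\le\frac12$ there. Its unique fixed point $y\in X_w$ in this ball, and the operator $B=\Phi'(y)\in\mathcal L(X_w)$, are analytic in $(g,s)$.*

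*Proof.* By (4) and (8), $\Phi$ is the sum of a constant, a linear and a bilinear term, of norms at most $C^2|g|$, $2C^2|g|$ and $C^2(|g|+1)$. Since $C^2|g|\le\rho/2$ and $\rho\le C^2\rho=\frac18$, on the ball we have
$$
\|\Phi(y)\|\le C^2|g|(1+\rho)^2+C^2\rho^2<\rho,\qquad
\|\Phi'(y)\|\le2C^2|g|(1+\rho)+2C^2\rho<\tfrac12 .
$$

The same estimates show that the three terms are sums of bounded multilinear expressions in
$$
g,\quad\varphi_s,\quad\ell_s,\quad(1+q)R_s(q),\quad G_s(k)/\gamma(k),\quad G_{\bar s}(k)^*/\gamma(k),
$$
the last three taken in the supremum norm. By $(*)$, the three terms are analytic in norm. Hence the iterates $\Phi^n(0)$ are analytic, and they converge uniformly to $y$. So $y$ and $B$ are analytic. ∎

For this fixed point put
$$
S=Ty,\qquad u=Ry,\qquad v=\ell y,\qquad E=E_{\rm at}-v(\emptyset).\tag{10}
$$
In particular, $E$ is analytic in $(g,s)$.

**Proposition 6.** *Suppose $S\in\mathcal A_w$. Define $Ux=e^S*x$ and $Jx=x+(\ell x)*u$. These operators are bounded and invertible on $X_w$, and they map $\mathcal D(X_w)$ onto itself. Moreover $\|J-1\|\le\frac18$, and*
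$$
(H-E)\,UJ=U\,(1-B)\,H_0\qquad\text{on }\mathcal D(X_w).\tag{11}
$$

*Proof.* The inverses are $U^{-1}x=e^{-S}*x$ and, because $\ell u=0$, $J^{-1}x=x-(\ell x)*u$. Also $\|J-1\|\le C^2\rho=\frac18$.

Since $S(\emptyset)=0$, the exponential series terminates at each $K$. The Leibniz rules give
$$
H_fe^{\pm S}=\pm e^{\pm S}*H_fS,\qquad a_ke^S=e^S*a_kS .
$$
Since $H_fS\in\mathcal A_w$ and $u\in\mathcal D(X_w)$, the statement preceding (7) shows that $U^{\pm1}$ and $J^{\pm1}$ preserve $\mathcal D(X_w)$.

Apply (7) with $f=e^S$ and use $H_fS+v(\emptyset)\Omega=v$. This gives $(H-E)U=UL$, where
$$
Lx=H_0x+gWx+v*x+g\,\Gamma(S,x).
$$
Put $\xi=\varphi+u$. Since $H_0\xi+v*\varphi=Qy+(\ell y)*\varphi=y$, we have
$$
L\xi=y-\Phi(y)=0 .
$$
The last two terms of $L$ commute with scalar convolution, so (7) also holds with $L$ in place of $H$. Hence, whenever $f,H_ff\in\mathcal A_w$,
$$
L(f*\xi)=(H_ff)*\xi+g\,\Gamma(f,\xi).
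$$

Now let $x\in\mathcal D(X_w)$, and put $f=\ell x$ and $z=H_0x$. Then $H_ff=\ell z$ and $Qx=Rz$. Also $f$ and $Tz$ agree except at $\emptyset$, so $\Gamma(f,\xi)=\Gamma(Tz,\xi)$. Since $Jx=f*\xi+Qx$,
$$
\begin{aligned}
LJx&=(\ell z)*\xi+g\,\Gamma(Tz,\xi)+LRz\\
&=z+\big[(\ell z)*u+v*Rz+gWRz+g\,\Gamma(Tz,\xi)+g\,\Gamma(S,Rz)\big].
\end{aligned}
$$
Differentiating (9) shows that the bracket is $-\Phi'(y)z=-Bz$. ∎

## 5. Proof of Theorem 1

**Step 1: choice of weight.** By (2) with $p=2$, both
$$
h=\gamma/\omega\qquad\text{and}\qquad\tilde h=(1+\omega^{-1})\,h
$$
are weights. Choose $C$, and hence $g_0$, for $\tilde h$. Since $h\le\tilde h$, the same $C$ works for $h$, and the fixed point in $X_{\tilde h}$ is also the fixed point in $X_h$.

For $K\ne\emptyset$ we have $\omega(K)^{-1}\le\prod_{k\in K}(1+\omega(k)^{-1})$. So division by $\omega(K)$, off the vacuum, is bounded from $\mathcal A_{\tilde h}$ to $\mathcal A_h$. Therefore $S$ belongs to $\mathcal A_h$ and is analytic there. Proposition 6 applies on $X:=X_h$, and $U^{\pm1}$ are analytic.

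Since $h\in L^2(M)$, the Cauchy–Schwarz inequality gives
$$
\|x\|_h\le\exp\big(\tfrac12\|h\|_{L^2}^2\big)\,\|x\|_{\mathcal H}.
$$
Thus $\mathcal H\subset X$ continuously. The inclusion is injective because $h>0$, and it has dense range by truncation. By Lemma 3, $H(g,s)$ is the restriction of $H:\mathcal D(X)\to X$ to $\mathcal D(\mathcal H)$.

**Step 2: the eigenvector.** Define a functional on $X$ by
$$
\Lambda_{g,s}(x)=\ell\Big(\big((1-B)^{-1}U^{-1}x\big)(\emptyset)\Big).
$$
It is bounded and analytic in $(g,s)$. It is nonzero because $(1-B)^{-1}U^{-1}$ is invertible. By (11), for $x\in\mathcal D(X)$,
$$
\Lambda_{g,s}\big((H-E)UJx\big)=\ell\big((H_0x)(\emptyset)\big)=\ell A\,x(\emptyset)=0 .
$$
Since $UJ$ maps $\mathcal D(X)$ onto itself, $\Lambda_{g,s}$ vanishes on the range of $H-E$.

By Step 1, the restriction of this functional to $\mathcal H$ is bounded and nonzero. Define $\psi(g,s)\in\mathcal H\setminus\{0\}$ by
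$$
\langle\psi(g,s),x\rangle=\Lambda_{\bar g,\bar s}(x),\qquad x\in\mathcal H .
$$
The two complex conjugations cancel, so $\psi$ is analytic. It is orthogonal to the range of $H(\bar g,\bar s)-E(\bar g,\bar s)$. By Lemma 3, it lies in the domain of $H(g,s)$, and
$$
H(g,s)\,\psi(g,s)=\overline{E(\bar g,\bar s)}\;\psi(g,s).
$$
For real $(g,s)$ the operator is self-adjoint, so $E(g,s)$ is real. By the identity theorem, $\overline{E(\bar g,\bar s)}=E(g,s)$ everywhere.

**Step 3: simplicity.** By (1), $A+q$ is injective for $q>0$. So the kernel of $H_0$ in $\mathcal D(X)$ is $\mathbb C\varphi$. By (11), the kernel of $H-E$ in $\mathcal D(X)$ is one-dimensional. It is therefore spanned by $\psi$.

**Step 4: there is no spectrum below $E$.** Let $(g,s)$ be real. Then $A$ is self-adjoint, and $A\ge0$ by (1). Let $\operatorname{Re}r>0$. The spectral theorem, applied to $A+\omega(K)$ at each $K$, shows that $H_0+r:\mathcal D(X)\to X$ is bijective and that, on $X$,
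$$
\|H_0(H_0+r)^{-1}\|\le1,\qquad\|r(H_0+r)^{-1}\|\le1 .
$$
By (11),
$$
(H-E+r)\,UJ=U\Big[1-BH_0(H_0+r)^{-1}+(J-1)\,r(H_0+r)^{-1}\Big](H_0+r).
$$
The bracket differs from $1$ by at most $\frac12+\frac18$ in norm. Hence, for $\operatorname{Re}\lambda<E$, the map $H-\lambda:\mathcal D(X)\to X$ has an inverse $Z(\lambda)\in\mathcal L(X)$, which is norm continuous in $\lambda$. For non-real $\lambda$, injectivity of $H-\lambda$ shows that $Z(\lambda)$ agrees on $\mathcal H$ with $(H(g,s)-\lambda)^{-1}$.

Let $a<b<E$ and $x\in\mathcal H$. Stone's formula [RS, Thm. VII.13] gives
$$
\tfrac12\big(1_{[a,b]}+1_{(a,b)}\big)(H(g,s))\,x
=\lim_{\eta\downarrow0}\frac1{2\pi i}\int_a^b\big(Z(t+i\eta)-Z(t-i\eta)\big)x\,dt .
$$
The limit holds in $\mathcal H$, and hence in $X$. In $X$ it is zero, by continuity of $Z$. So $H(g,s)$ has no spectrum below its eigenvalue $E$. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

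Under (I$_1$), $h=\gamma/\omega$ is still a weight. Lemma 5 and (10) give analytic functions $y\in X_h$ and $E$. Fix real $(g,s)$ in their domain. We show that $E=\inf\sigma(H(g,s))$.

Let $M_\epsilon=\{\omega\ge\epsilon\}$, and let $\Pi_\epsilon$ be multiplication by the indicator function of the configurations contained in $M_\epsilon$. The model over $M_\epsilon$ has Hamiltonian $H^\epsilon=\Pi_\epsilon H(g,s)\Pi_\epsilon$ and fixed-point map $\Pi_\epsilon\Phi$, both on the range of $\Pi_\epsilon$. The same constant $C$ works for this model. Let $y_\epsilon$ be its fixed point.

Section 5 used $p=2$ only to obtain $h\in L^2$ and to show that $S$ is analytic with values in $\mathcal A_h$. Over $M_\epsilon$ both facts follow from $\omega\ge\epsilon$, with no further restriction on $g$. Hence
$$
\inf\sigma(H^\epsilon)=E_{\rm at}-\ell y_\epsilon(\emptyset).\tag{12}
$$
By Lemma 5,
$$
\|y-y_\epsilon\|_h\le\|y-\Pi_\epsilon y\|_h+\|\Pi_\epsilon(\Phi(y)-\Phi(y_\epsilon))\|_h
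\le\|y-\Pi_\epsilon y\|_h+\tfrac12\|y-y_\epsilon\|_h .
$$
By dominated convergence, $y_\epsilon\to y$ as $\epsilon\downarrow0$. So the right side of (12) tends to $E$.

For $x\in\mathcal D(\mathcal H)$ we have $\Pi_\epsilon x\to x$ in the graph norm of $H(g,s)$. By the variational principle, the left side of (12) tends to $\inf\sigma(H(g,s))$. ∎

**Remark.** As in [GH], (III) follows from (II) when $H_{\rm at}(s)$ is an analytic family of type (A). Put $N_s=A_s+P_s$. Then $N_{s_0}\ge c>0$, and $N_sN_{s_0}^{-1}$ is bounded and analytic. So for $s$ near $s_0$ and all $q\ge0$,
$$
|(N_s-N_{s_0})(N_{s_0}+q)^{-1}|\le|(N_s-N_{s_0})N_{s_0}^{-1}|\le\tfrac12 .
$$
Hence $R_s(q)=(N_s+q)^{-1}Q_s$ exists and has norm at most $2|Q_s|/(c+q)$.

## References

[A] A. Abdesselam, The ground state energy of the massless spin-boson model, *Ann. Henri Poincaré* 12 (2011), 1321–1347.

[AH] A. Abdesselam, D. Hasler, Analyticity of the ground state energy for massless Nelson models, *Commun. Math. Phys.* 310 (2012), 511–536.

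[BCFS] V. Bach, T. Chen, J. Fröhlich, I. M. Sigal, Smooth Feshbach map and operator-theoretic renormalization group methods, *J. Funct. Anal.* 203 (2003), 44–92.

[BDH] M. Ballesteros, D.-A. Deckert, F. Hänle, Analyticity of resonances and eigenvalues and spectral properties of the massless spin-boson model, arXiv:1801.04021.

[BFS] V. Bach, J. Fröhlich, I. M. Sigal, Renormalization group analysis of spectral problems in quantum field theory, *Adv. Math.* 137 (1998), 205–298.

[BHL] G. Bräunlich, D. Hasler, M. Lange, On asymptotic expansions in spin boson models, arXiv:1608.06270.

[CK] F. Coester, H. Kümmel, Short-range correlations in nuclear wave functions, *Nucl. Phys.* 17 (1960), 477–485.

[D] J. Dereziński, Van Hove Hamiltonians – exactly solvable models of the infrared and ultraviolet problem, *Ann. Henri Poincaré* 4 (2003), 713–738.

[DK] N. Datta, T. Kennedy, Expansions for one quasiparticle states in spin 1/2 systems, *J. Stat. Phys.* 108 (2002), 373–399.

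[GH] M. Griesemer, D. Hasler, Analytic perturbation theory and renormalization analysis of matter coupled to quantized radiation, *Ann. Henri Poincaré* 10 (2009), 577–621; arXiv:0801.4458.

[HH] D. Hasler, I. Herbst, Ground states in the spin boson model, arXiv:1003.5923.

[HL] D. Hasler, M. Lange, Degenerate perturbation theory for models of quantum field theory with symmetries, arXiv:2210.16799.

[IIMS] K. Imura, S. Izumi, Y. Matsuzawa, I. Sasaki, Holomorphy of the ground state and energy for bosonic quadratic Hamiltonians, arXiv:2608.27862.

[KT] J. R. Kirkwood, L. E. Thomas, Expansions and phase transitions for the ground state of quantum Ising lattice systems, *Commun. Math. Phys.* 88 (1983), 569–580.

[R] D. Ruelle, *Statistical Mechanics: Rigorous Results*, Benjamin, 1969.

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics*, Vols. I and IV, Academic Press.

[Y] D. A. Yarotsky, Quasi-particles in weak perturbations of non-interacting quantum lattice systems, arXiv:math-ph/0411042.
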